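\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\rb}{\overline{\rho}_{A,\ell}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Semistable abelian varieties modulo $\ell$]{The Sharp Uniform Bound for Residual Representations of Semistable Abelian Varieties}
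\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\Q$ be a semistable principally polarized abelian variety of dimension $d$. Anni, Lemos and Siksek showed that, for $\ell\ge\max(5,d+2)$, the mod $\ell$ representation $\rb$ is reducible or surjective provided its image contains a transvection. We prove this for all $\ell\ge5$ in every dimension, and for $\ell=3$ up to one explicit exceptional image. Examples show that the statement fails for $\ell=2$ and for $\ell=3$.

We then drop the transvection. For all $d$ and all $\ell\ge5$ we list the ways in which an irreducible $\rb$ could fail to be surjective. In particular, $\rb$ is surjective if and only if its symmetric square is irreducible, and, for $d\le3$, if and only if it is absolutely irreducible.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $\ell$ and a principally polarized abelian variety $A/\Q$ of dimension $d\ge1$. The group $G_\Q=\Gal(\overline{\Q}/\Q)$ acts on $A[\ell]$ and multiplies the Weil pairing by the mod $\ell$ cyclotomic character $\chi$. This defines
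\[
\rb\colon G_\Q\longrightarrow\GSp(A[\ell])\cong\GSp_{2d}(\F_\ell).
\]
Since $\chi$ is onto $\F_\ell^\times$, this map is surjective as soon as its image contains $\Sp_{2d}(\F_\ell)$.

For a semistable elliptic curve and $\ell\ge7$, Serre \cite[Proposition 21]{Se72} proved that $\rb$ is reducible or surjective. Anni, Lemos and Siksek asked for an analogue in higher dimension, and obtained the following one. Call a linear map $u$ \emph{quadratic} if $(u-1)^2=0$, and call the rank of $u-1$ its \emph{rank}. A \emph{transvection} is a quadratic element of rank $1$.

\begin{thm}[Anni, Lemos and Siksek, \cite{ALS}]\label{thm:ALS}
Suppose that $A$ is semistable, that $\ell\ge\max(5,d+2)$, and that the image of $\rb$ contains a transvection. Then $\rb$ is reducible or surjective.
\end{thm}

Anni and Dokchitser \cite{AD} extended the method to number fields and to certain non-semistable Jacobians. Brumer and Kramer \cite{BK2} studied the images generated by transvections when $\ell=2$. Without a transvection, tame inertia has been used to exclude classes of maximal subgroups, by Dieulefait \cite{Di} for surfaces and by Bisatt and Lombardo \cite{BL} in higher dimension. To our knowledge, the results of this kind in the literature that cover all semistable $A$ need $\ell$ to be large in terms of $d$.

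Our first theorem treats every odd prime. For even $d$, write the symplectic space $\F_3^{2d}$ as an orthogonal sum $V_1\oplus V_2$ with $\dim V_i=d$. Let $\Gamma_d\subset\GSp_{2d}(\F_3)$ consist of the elements of multiplier $1$ that preserve $V_1$ and $V_2$, together with the elements of multiplier $-1$ that interchange them.

\begin{thm}\label{thm:trans}
Let $A/\Q$ be a semistable principally polarized abelian variety of dimension $d\ge1$, and let $\ell$ be an odd prime. If the image of $\rb$ contains a transvection, then $\rb$ is reducible or surjective, unless $\ell=3$, $d$ is even and the image is conjugate to $\Gamma_d$.
\end{thm}

So $\max(5,d+2)$ may be replaced by $5$, and by $3$ when $d$ is odd. The bound $5$ is the best one valid in all dimensions.

\begin{prop}\label{prop:ex}
\begin{enumerate}
\item[(i)] There is a semistable principally polarized abelian surface over $\Q$ whose mod $3$ image is $\Gamma_2$. This group is irreducible and contains a transvection.
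\item[(ii)] For every $d\ge2$, the Jacobian of $y^2+y=x^{2d+1}-x$ is semistable. Its mod $2$ image is an irreducible proper subgroup of $\Sp_{2d}(\F_2)$ containing a transvection.
\end{enumerate}
\end{prop}

Our second theorem needs no transvection. Its conclusion must allow for endomorphisms, such as real multiplication. Suppose $\rb$ is irreducible, so that $E=\End_{G_\Q}(A[\ell])$ is a finite field. Embed $E$ in $k=\overline{\F}_\ell$ and put
\[
U=A[\ell]\otimes_Ek,\qquad n=\dim_kU.
\]
The centralizer $C$ of $E$ in $\Sp(A[\ell])$ is a symplectic or unitary group in $n$ variables over $E$.

\begin{thm}\label{thm:main}
Let $A/\Q$ be a semistable principally polarized abelian variety, let $\ell\ge5$, and suppose that $\rb$ is irreducible, with image $G$. Then $n$ is even and one of the following holds.
\begin{enumerate}
\item[(i)] $G$ contains $[C,C]$. When $E=\F_\ell$, this says that $\rb$ is surjective.
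\item[(ii)] $U$ is a tensor product $U_1\otimes W$ of projective representations of $G_\Q$, where $\dim U_1$ is even, $\dim W\ge2$, and $W$ is unramified at $\ell$.
\item[(iii)] $G\subset k^\times H$, where $H\subset\SL(U)$ is the image of $\SL_{2m}$ in its $m$-th exterior power, with $m\ge3$ odd, or the image of $\Spin_N$ in a spin or half-spin representation, with $N\ge10$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $A/\Q$ be a semistable principally polarized abelian variety of dimension $d\ge1$, and let $\ell\ge5$.
\begin{enumerate}
\item[(a)] $\rb$ is surjective if and only if $\Sym^2\rb$ is irreducible over $\F_\ell$.
\item[(b)] If the image contains a quadratic element of rank $r$, where $\gcd(r,d)=1$ and $4\nmid r$, then $\rb$ is reducible or surjective.
\item[(c)] If $d\le3$, then $\rb$ is reducible, or is surjective, or has image $\{g\in\GL_2(\F_{\ell^d}):\det g\in\F_\ell^\times\}$.
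\end{enumerate}
\end{cor}

A quadratic element of rank $r$ is supplied by inertia at any prime $p\ne\ell$ where the toric dimension is $r$ and the component group has order prime to $\ell$ \cite[Expos\'e IX]{SGA7}. The third image in (c) occurs, by \cite{Ri}, for $J_0(23)$ and all large $\ell$ inert in $\Q(\sqrt5)$. Proposition~\ref{prop:ex} shows that (b) and (c) fail for $\ell=2$ and $\ell=3$.

Two existence questions are left open. We do not know whether $\Gamma_d$ occurs for even $d\ge4$. Nor do we know whether cases (ii) and (iii) of Theorem~\ref{thm:main} occur.

Theorem~\ref{thm:trans} is proved in Section~\ref{sec:trans}. As in \cite{Se72} and \cite{ALS}, we study the ramification of the action on a system of imprimitivity. The dependence on $d$ disappears because Fontaine's ramification bound forces inertia at $\ell$ to be generated by the conjugates of one tame element. The use of discriminant bounds at small primes follows Fontaine \cite{Fo} and Brumer and Kramer \cite{BK1}.

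Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. There we replace tame inertia by a torus, an idea of Serre \cite{SeV}, and use minuscule weights as in \cite{Se79} and \cite{Pi}. The finite group is identified by theorems of Thompson and of Guralnick and Tiep. Through the latter, Theorem~\ref{thm:main} depends on the classification of finite simple groups; Theorem~\ref{thm:trans} does not. The last two sections prove Corollary~\ref{cor} and Proposition~\ref{prop:ex}.

\section{Proof of Theorem~\ref{thm:trans}}\label{sec:trans}
Until the end of Section~\ref{sec:cor}, $A$ is semistable and $\ell$ is odd. Write $V=A[\ell]$, $G=\rb(G_\Q)$ and $k=\overline{\F}_\ell$, and regard $\chi$ as a character of $G$. Let $I\subseteq G$ be the image of an inertia group at $\ell$. Let $I^\nu$ be its ramification groups in the upper numbering of \cite[Chapter IV]{SeLF}.

We need the following local facts. Parts (i) and (ii) are in \cite[Expos\'e IX]{SGA7}, part (iii) is \cite[Th\'eor\`eme A]{Fo}, and part (iv) follows from (ii) and \cite[Corollaire 3.4.4]{Ra}.

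\begin{thm}[Grothendieck, Fontaine, Raynaud]\label{thm:local}
\begin{enumerate}
\item[(i)] Inertia at a prime $p\ne\ell$ acts on $V$ by quadratic elements.
\item[(ii)] There are $G_{\Q_\ell}$-submodules $V^{\rm tor}\subseteq V^{\rm fin}\subseteq V$ such that $I$ acts on $V^{\rm tor}$ by the scalar character $\chi$ and trivially on $V/V^{\rm fin}$. Both $V^{\rm fin}$ and its Cartier dual $V/V^{\rm tor}$ extend to finite flat group schemes over $\Z_\ell$.
\item[(iii)] For $\nu>1/(\ell-1)$, the $\nu$-th ramification group acts trivially on the points of any finite flat commutative group scheme over $\Z_\ell$ killed by $\ell$.
\item[(iv)] On a Jordan--H\"older factor of the $I$-module $V$ of dimension $e$, inertia acts through $\psi_e^{a_0+a_1\ell+\dots+a_{e-1}\ell^{e-1}}$, where $\psi_e$ is a fundamental character of level $e$ and $a_i\in\{0,1\}$.
\end{enumerate}
\end{thm}

\begin{thm}[McLaughlin, \cite{McL}]\label{thm:McL}
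Let $\ell$ be odd and let $M$ be a symplectic $\F_\ell$-space. The only irreducible subgroup of $\Sp(M)$ generated by transvections is $\Sp(M)$.
\end{thm}

By the Schur--Zassenhaus theorem, the wild inertia subgroup of $I$ has a cyclic complement $\langle t\rangle$, and all complements are conjugate. So there is a Frobenius element $\phi\in G$ with
\begin{equation}\label{eq:frob}
\phi t\phi^{-1}=t^\ell.
\end{equation}
Choose $f\ge1$ with $t^{\ell^f-1}=1$. Lift $t$ to an inertia element $\tau\in G_\Q$ that topologically generates tame inertia. Then $\zeta=\psi_f(\tau)$ generates $\F_{\ell^f}^\times$. For $e\mid f$ we may take $\psi_e=\psi_f^{1+\ell^e+\dots+\ell^{f-e}}$. Hence every eigenvalue of $t$ has the form
\begin{equation}\label{eq:digits}
\zeta^{a_0+a_1\ell+\dots+a_{f-1}\ell^{f-1}},\qquad a_i\in\{0,1\}.
\end{equation}
The exponent lies between $0$ and $(\ell^f-1)/(\ell-1)$, so the eigenvalue determines its \emph{digits} $a_i$. The multiplier $c=\chi(t)=\zeta^{1+\ell+\dots+\ell^{f-1}}$ generates $\F_\ell^\times$.

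\begin{lem}\label{lem:arc}
If the eigenvalues of $t$ include a coset of a subgroup of $k^\times$ of order $r>1$, then $\ell=3$ and $r=2$.
\end{lem}
\begin{proof}
The exponents in \eqref{eq:digits} of these $r$ eigenvalues form an arithmetic progression with difference $(\ell^f-1)/r$. Hence $(r-1)/r\le1/(\ell-1)$.
\end{proof}

\begin{lem}\label{lem:gen}
For $\nu>1/(\ell-1)$, the elements of $I^\nu$ are quadratic. The group $I$ is generated by the $I$-conjugates of $t$. The group $G$ is generated by the conjugates of $t$ together with the quadratic elements of $G$.
\end{lem}
\begin{proof}
Let $\sigma\in I^\nu$ with $\nu>1/(\ell-1)$. It acts trivially on $V^{\rm fin}$ and on $V/V^{\rm tor}$, so $\sigma-1$ factors through a map $V/V^{\rm fin}\to V^{\rm tor}$. Thus $\sigma$ is quadratic, and
\[
t\sigma t^{-1}=1+c(\sigma-1)=\sigma^c.
\]
Let $N$ be the normal closure of $t$ in $I$. It contains $\sigma^{c-1}$, and hence $\sigma$, because $c\ne1$. In particular $I^1\subseteq N$.

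Now $I/N$ is an $\ell$-group, so it is the Galois group of a totally and wildly ramified extension of a local field. Its ramification groups of lower index $0$ and $1$ are both the whole group, and therefore $(I/N)^1=I/N$. The upper numbering is compatible with quotients, so also $(I/N)^1=I^1N/N=1$. Hence $N=I$.

The last assertion follows from Theorem~\ref{thm:local}(i), since $G$ is generated by its inertia subgroups at the finite primes, by Minkowski's theorem.
\end{proof}

\begin{lem}\label{lem:disc}
Let $L\subseteq\Q(A[\ell])$ be a Galois extension of $\Q$ on which all quadratic elements of $G$ act trivially. Its root discriminant is less than $\ell^{1+1/(\ell-1)}$. Moreover, $[L:\Q]<8$ if $\ell=3$, and $[L:\Q]<24$ if $\ell=5$ or $7$.
\end{lem}
\begin{proof}
The field $L$ is unramified at the primes $p\ne\ell$, and its ramification groups $\Pi^\nu$ at $\ell$ are trivial for $\nu>1/(\ell-1)$. The $\ell$-adic valuation of its different is $\int_{-1}^\infty(1-1/\#\Pi^\nu)\,d\nu<1+1/(\ell-1)$.

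The unconditional Odlyzko bounds \cite{DyD} show that the root discriminant of a number field exceeds $5.6$ in degree $\ge8$, and exceeds $10$ in degree $\ge24$. It remains to note that $3^{3/2}<5.2$ and $5^{5/4}<7^{7/6}<9.7$.
\end{proof}

\begin{prop}\label{prop:prim}
Let $M$ be an irreducible $G$-submodule of $V$ or of $V\otimes k$. Suppose that $M=M_1\oplus\dots\oplus M_h$, with $h>1$, for non-zero subspaces $M_i$ permuted by $G$. Then $\ell=3$, $h=2$, and the stabilizer of $M_1$ is $G\cap\Sp(V)$.
\end{prop}
\begin{proof}
Let $u\in G$ be quadratic and let $0\ne v\in M_i$. Then $2uv=v+u^2v$. If $uM_i\ne M_i$, then $uM_i$ differs from both $M_i$ and $u^2M_i$, which forces $2uv=0$. This is absurd, so quadratic elements preserve every $M_i$.

The group $G$ is transitive on the $M_i$, so by Lemma~\ref{lem:gen} the element $t$ has a cycle of some length $r>1$. Here $\ell\nmid r$. Extend scalars to $k$ and let $\xi^r=1$. On the sum of the spaces $t^jM_i$ in the cycle, the map acting by $\xi^j$ on $t^jM_i$ conjugates $t$ to $\xi t$ (compare \cite[Lemma 2.1]{ALS}). Lemma~\ref{lem:arc} gives $\ell=3$ and $r=2$.

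The image $\Gal(L/\Q)$ of $G$ in $S_h$ is therefore generated by the conjugates of an involution. It has order less than $8$ by Lemma~\ref{lem:disc}, so it has order $2$ or is isomorphic to $S_3$. In the second case $L$ contains a non-Galois cubic field whose discriminant is, up to sign, a power of $3$ less than $3^{9/2}$. This is impossible: the cubic discriminants of absolute value at most $81$ are $-23$, $-31$, $-44$, $-59$, $-76$, $49$, $81$, and the last belongs to a cyclic field.

So $h=2$ and $L$ is quadratic and unramified outside $3$. Hence $L=\Q(\sqrt{-3})$, the field cut out by $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Suppose that $V$ is irreducible. Let $R\subseteq\Sp(V)$ be the normal subgroup of $G$ generated by the transvections in $G$. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_h$ with each $V_i$ a non-trivial irreducible $R$-module.

A transvection in $G$ acts non-trivially on exactly one $V_i$. Hence the $V_i$ are pairwise non-isomorphic, and so are permuted by $G$. Moreover $R=\prod R_i$, where $R_i$ is generated by the transvections moving $V_i$. The space $V_i$ is spanned by the vectors $gv-v$ with $g\in R_i$. It is therefore orthogonal to the vectors fixed by $R_i$, and in particular to $V_j$ for $j\ne i$. Thus each $V_i$ is non-degenerate, and $R_i=\Sp(V_i)$ by Theorem~\ref{thm:McL}.

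If $h=1$, then $\rb$ is surjective. Otherwise Proposition~\ref{prop:prim} shows that $\ell=3$ and $h=2$, that $G\cap\Sp(V)=\Sp(V_1)\times\Sp(V_2)$, and that the elements of multiplier $-1$ interchange $V_1$ and $V_2$. So $d=\dim V_1$ is even and $G$ is conjugate to $\Gamma_d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We now assume that $\ell\ge5$ and that $V$ is irreducible, and define $E$, $U$, $n$ and $C$ as in the introduction. By Proposition~\ref{prop:prim} and Clifford's theorem, $U$ is semisimple and isotypic under any subgroup of $\GL(U)$ normalized by $G$. The same holds for $V$.

We shall use three results from group theory. The first was announced in \cite{Th}; see \cite{Ti} or \cite{Ch} for proofs.

\begin{thm}[Thompson]\label{thm:Th}
Let $\ell\ge5$, and let $Q\ne1$ be an irreducible subgroup of $\GL_e(\F_\ell)$ generated by quadratic elements. Then $Q$ is a central product of quasisimple groups of Lie type in characteristic $\ell$.
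\end{thm}

Such a product is a central quotient of $X(\F_\ell)$, where $X$ is a simply connected semisimple group over $\F_\ell$, namely a product of Weil restrictions of absolutely simple groups.

\begin{thm}[Steinberg, \cite{St1}, \cite{St2}]\label{thm:St}
Let $\ell\ge5$ and let $X$ be a simply connected semisimple group over $\F_\ell$. Then $X(\F_\ell)$ is the universal central extension of each of its central quotients. Every automorphism of $X(\F_\ell)$ is induced by an automorphism of $X$. Restriction gives a bijection from the classes of irreducible representations of $X_k$ with $\ell$-restricted highest weight to the classes of irreducible $k$-representations of $X(\F_\ell)$.
\end{thm}

The second assertion includes the field automorphisms, which are algebraic on a Weil restriction.

\begin{thm}[Guralnick and Tiep, {\cite[Corollary 2.10 and Theorem 2.12]{GT}}]\label{thm:GT}
Let $\ell\ge11$ and $n\ge2$. Let $H$ be $\Sp_n(k)$ or $\SL_n(k)$, with natural module $U$, and let $G_1\subset H$ be finite. Suppose that, whenever $a+b\le6$, the $H$-composition factors of $U^{\otimes a}\otimes(U^*)^{\otimes b}$ remain irreducible under $G_1$, and non-isomorphic ones remain non-isomorphic. Then, for some power $q$ of $\ell$, the subgroup generated by the unipotent elements of $G_1$ is $\Sp_n(q)$ in the first case, and $\SL_n(q)$ or $\SU_n(q)$ in the second, acting naturally on $U$.
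\end{thm}

The additional group $\SL_2(5)\subset\SL_2(k)$ listed in \cite[Theorem 2.12]{GT} does not satisfy this hypothesis, as it is reducible on $\Sym^6U$.

\subsection*{Twists}
The adjoint for the Weil pairing restricts to an automorphism $\iota$ of $E$ with $\iota^2=1$. The Weil pairing is the trace of an $E$-valued form on $V$, which is alternating if $\iota=1$ and skew-Hermitian otherwise. The isometry group of this form is $C$, and $G$ multiplies it by $\chi$.

For $\gamma\in\Aut(k)$, let $U^\gamma$ be the Galois conjugate of the representation $U$. Then $V\otimes k$ is the direct sum of $[E:\F_\ell]$ pairwise non-isomorphic irreducible modules $U^\gamma$, one for each value of $\gamma|_E$. The form gives
\begin{equation}\label{eq:dual}
U^*\otimes\chi\cong U^\iota.
\end{equation}
By \eqref{eq:frob}, the eigenvalues of $t$, counted with multiplicity, are the same on all the $U^\gamma$.

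\begin{lem}\label{lem:twist}
If $U^\gamma\cong U\otimes\eta$ for a character $\eta\colon G\to k^\times$, then $\eta=1$ and $\gamma|_E=1$. If $G$ preserves a non-zero bilinear form on $U$ up to scalars, then $\iota=1$ and the form is alternating.
\end{lem}
\begin{proof}
The eigenvalues of $t$ on $U$ are stable under multiplication by $\eta(t)$, so $\eta(t)=1$ by Lemma~\ref{lem:arc}. As $\eta$ is trivial on elements of order $\ell$, Lemma~\ref{lem:gen} gives $\eta=1$. Hence $\gamma|_E=1$.

A non-zero form with multiplier $\eta$ is non-degenerate, so \eqref{eq:dual} gives $U^\iota\cong U\otimes\chi\eta^{-1}$. Thus $\iota=1$ and $\eta=\chi$. By Schur's lemma the form is a multiple of the alternating form above.
\end{proof}

\subsection*{The algebraic group generated by inertia}
For $0\le i<f$, define a cocharacter $\mu_i\colon k^\times\to\GL(U)$ by letting $\mu_i(x)$ act as $x^{a_i}$ on the eigenspace of $t$ with eigenvalue \eqref{eq:digits}. These cocharacters commute, and $t=\prod_i\mu_i(\zeta^{\ell^i})$. Raising an eigenvalue to the $\ell$-th power permutes its digits cyclically. So by \eqref{eq:frob} all the $\mu_i$ are $G$-conjugate to $\mu=\mu_0$.

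By \eqref{eq:dual}, the eigenvalues $\alpha$ and $c/\alpha$ have the same multiplicity on $U$. Passing from $\alpha$ to $c/\alpha$ replaces each $a_i$ by $1-a_i$. Hence
\begin{equation}\label{eq:bal}
\text{the weights $0$ and $1$ of $\mu$ on $U$ both have multiplicity $n/2$.}
\end{equation}
In particular $n$ is even.

Let $\widetilde H\subseteq\GL(U)$ be generated by the scalars and the $G$-conjugates of $\mu(k^\times)$. It is a closed connected subgroup, it contains $t$, and it is normalized by $G$. Let $H$ be its derived group. If $\iota=1$, the eigenspaces of $t$ for $\alpha$ and $\alpha'$ are orthogonal unless $\alpha\alpha'=c$. In that case $\mu(x)$ is a symplectic similitude, and so $H\subseteq\Sp(U)$.

\begin{lem}\label{lem:stable}
Let $a+b\le\ell-2$. Let $Y$ be a $G\widetilde H$-subquotient of a direct sum of copies of $U^{\otimes a}\otimes(U^*)^{\otimes b}$. Then every $G$-stable subspace of $Y$ is $\widetilde H$-stable.
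\end{lem}
\begin{proof}
The weights of each $\mu_i$ on $Y$ lie in $[-b,a]$. Suppose that $t$ has the same eigenvalue on two simultaneous weight spaces, with weights $(w_i)$ and $(w_i')$. Then $\ell^f-1$ divides $\sum(w_i-w_i')\ell^i$. Since $|w_i-w_i'|\le\ell-2$, this sum has absolute value less than $\ell^f-1$, so it vanishes. Reducing modulo successive powers of $\ell$ gives $w_i=w_i'$ for all $i$.

Thus $\mu$ acts by scalars on each eigenspace of $t$ in $Y$. A $G$-stable subspace is therefore stable under $\mu$, and so under all $G$-conjugates of $\mu$.
\end{proof}

\begin{lem}\label{lem:simple}
The group $H$ is a simple algebraic group, and $\widetilde H=k^\times H$. There is a decomposition $U=U_1\otimes W$, with $H$ irreducible on $U_1$ and trivial on $W$, such that $G\subseteq\GL(U_1)\otimes\GL(W)$. The dimension of $U_1$ is even, and $I$ has trivial image in $\PGL(W)$.
\end{lem}
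\begin{proof}
Since $U$ is isotypic under $\widetilde H$, we have $U=U_1\otimes W$, with $\widetilde H$ acting faithfully and irreducibly on $U_1$ and trivially on $W$. The group $G$ normalizes the linear span $\End(U_1)\otimes1$ of $\widetilde H$, so it preserves the decomposition, by the Skolem--Noether theorem. Lemma~\ref{lem:gen} gives $I\subset\widetilde H$, and \eqref{eq:bal} shows that $\dim U_1$ is even.

The group $\widetilde H$ is reductive with centre $k^\times$, so $\widetilde H=k^\times H$. Let $H_1,\dots,H_s$ be the simple factors of $H$. Here $s\ge1$, because $\mu$ is not scalar. Write $U_1=Y_1\otimes\dots\otimes Y_s$, with $H_j$ acting only on $Y_j$. A positive power of $\mu$ is the product of a scalar cocharacter and cocharacters of the $H_j$. If two of the latter were non-trivial, $\mu$ would have at least three weights. So $\mu(k^\times)\subset k^\times H_j$ for a single $j$. By the definition of $\widetilde H$, it follows that $G$ permutes the $H_j$ transitively.

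The conjugates of $t$ lie in $\widetilde H$ and normalize each $H_j$. Let $u=1+z\in G$ be quadratic. Left and right multiplication by $z$ on $\End(U)$ commute and have square zero, so $(\Ad u-1)^3=0$. The linear spans of the $H_j$ give non-zero, linearly independent subspaces $\End(Y_j)/k$ of $\End(U)/k$. If $u$ moved some $H_j$, it would permute $\ell$ of these subspaces cyclically. The minimal polynomial of $\Ad u$ would then have degree at least $\ell>3$, a contradiction. By Lemma~\ref{lem:gen}, $G$ normalizes each $H_j$, and so $s=1$.
\end{proof}

\begin{lem}\label{lem:types}
Suppose that $\dim W=1$. Then $G\subset k^\times H$, and one of the following holds: $\iota=1$ and $H=\Sp(U)$; or $\iota\ne1$ and $H=\SL(U)$; or $H$ is as in Theorem~\ref{thm:main}(iii).
\end{lem}
\begin{proof}
The normalizer of $H$ modulo $k^\times H$ embeds in the automorphism group of the Dynkin diagram, whose order divides $6$. So $k^\times H$ contains the quadratic elements of $G$. By Lemma~\ref{lem:gen} it contains $G$.

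View $\mu$ as a coweight of the root system of $H$, and choose positive roots making it dominant. Let $\lambda$ be the highest weight of $U$ and let $w_0$ be the longest element of the Weyl group. Then $\langle\lambda-w_0\lambda,\mu\rangle=1$. This condition involves only the root system, and its solutions are listed in \cite[\S3]{Se79} and \cite[Table 4.2]{Pi}. In each of them $\lambda$ is minuscule, so $U$ is the reduction of the corresponding representation in characteristic $0$. Up to automorphisms, the possibilities are:
\begin{itemize}
\item the natural representation of $\SL_n$, $\Sp_n$ or $\SO_n$;
\item a spin or half-spin representation of $\Spin_N$, with $N\ge7$;
\item the $m$-th exterior power for $\SL_N$, with $1<m<N-1$, the two weights of $\mu$ having multiplicities $\binom{N-1}{m}$ and $\binom{N-1}{m-1}$.
\end{itemize}
In the last case \eqref{eq:bal} forces $N=2m$.

A non-zero $H$-invariant bilinear form on $U$ is unique up to scalars, so $G$ preserves it up to scalars. By Lemma~\ref{lem:twist}, it is alternating and $\iota=1$. This excludes $\SO_n$, even $m$, and $\Spin_N$ for $N=7,8,9$. It also shows that $H=\Sp(U)$ implies $\iota=1$. We saw above that $\iota=1$ implies $H\subseteq\Sp(U)$. The lemma follows.
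\end{proof}

\subsection*{Identifying the finite group}
\begin{lem}\label{lem:finite}
Suppose that $H=\Sp(U)$, respectively $H=\SL(U)$. Then $G$ has a normal subgroup $S$ that is conjugate in $\GL(U)$ to $\Sp_n(q)$, respectively to $\SL_n(q)$ or $\SU_n(q)$, for some power $q$ of $\ell$.
\end{lem}
\begin{proof}
Suppose first that $\ell\ge11$. The group $G_1=k^\times G\cap H$ is finite, and $k^\times G_1=k^\times G$ by Lemma~\ref{lem:types}. Let $Y$ and $Y'$ be $H$-composition factors of $U^{\otimes a}\otimes(U^*)^{\otimes b}$, with $a+b\le6$. The scalars act on $Y\oplus Y'$ through a single character. So every $G_1$-stable subspace of $Y\oplus Y'$ is $G$-stable, and hence $H$-stable by Lemma~\ref{lem:stable}. Applying this to subspaces of $Y$, and to graphs of $G_1$-isomorphisms $Y\to Y'$, verifies the hypothesis of Theorem~\ref{thm:GT}. The subgroup $S$ given by that theorem is perfect, so it lies in $[G_1,G_1]=[G,G]$. It is normalized by $G$.

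Now let $\ell=5$ or $7$. Let $Q$ be the normal subgroup generated by the quadratic elements of $G$. Suppose that $Q=1$. Then $\#G<24$ by Lemma~\ref{lem:disc}. The normal subgroup $G\cap\Sp(V)$ has index $\ell-1$, so it has order at most $5$ and is abelian. As it acts isotypically on $U$, it acts by scalars. Thus $G$ is cyclic modulo its centre, hence abelian, contradicting $n\ge2$. So $Q\ne1$.

Since $V$ is isotypic under $Q$, Theorem~\ref{thm:Th} applies to an irreducible $Q$-submodule of $V$. So $Q$ is a central quotient of $X(\F_\ell)$, with $X$ as in Theorem~\ref{thm:St}.

The linear span of $Q$ in $\End(U)$ is a matrix algebra of some degree $e\ge2$ dividing $n$. It is stable under conjugation by $G$, hence by $H$, by Lemma~\ref{lem:stable}. Thus $H\subseteq\GL_e\otimes\GL_{n/e}$. If $e<n$, the right side has dimension less than $e^2+(n/e)^2<n(n+1)/2\le\dim H$. So $e=n$, and $Q$ is irreducible on $U$.

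By Theorem~\ref{thm:St}, the action of $X(\F_\ell)$ extends to an irreducible representation $\varrho\colon X_k\to\GL(U)$ with restricted highest weight. Two such extensions are conjugate by an element centralizing $Q$, that is, by a scalar. So $\varrho$ is unique. Conjugation by $g\in G$ on $Q$ lifts to an automorphism $\theta$ of $X$, and uniqueness gives $g\varrho g^{-1}=\varrho\circ\theta$. Hence $G$ normalizes $\varrho(X_k)$. Also $\varrho(X_k)\subseteq H$. This is clear for $H=\SL(U)$. For $H=\Sp(U)$ it follows from uniqueness, on comparing $\varrho$ with its inverse adjoint.

The Lie algebra of the group $\varrho(X_k)$ is $G$-stable, hence $H$-stable by Lemma~\ref{lem:stable}. It is therefore an ideal of $\Lie H$, of dimension at least $3$. In characteristic $\ge5$ the proper ideals of $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$ consist of scalars. So $\varrho(X_k)=H$. It follows that $\varrho$ is non-trivial on just one simple factor of $X_k$, which has the type of $H$ and acts by its natural representation or the dual. As $X(\F_\ell)\to Q$ has central kernel, $X=\Res_{\F_q/\F_\ell}X_1$ for an $\F_q$-form $X_1$ of $H$. We may take $S=Q$.
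\end{proof}

\begin{prop}\label{prop:big}
If $H=\Sp(U)$ or $H=\SL(U)$, then $G\supseteq[C,C]$.
\end{prop}
\begin{proof}
Let $S$ be as in Lemma~\ref{lem:finite}. It is perfect and commutes with $E$, so $S\subseteq[C,C]$. Put $F=\F_{q^2}$ if $S=\SU_n(q)$, and $F=\F_q$ otherwise. If $\gamma\in\Aut(k)$ fixes $F$ pointwise, then $U^\gamma$ and $U$ are isomorphic irreducible $S$-modules. Since $S$ is normal in $G$, they differ as $G$-modules by a character. Lemma~\ref{lem:twist} shows that $\gamma|_E=1$. Hence $E\subseteq F$.

By Lemma~\ref{lem:types} there are two cases. If $\iota=1$, then $H=\Sp(U)$ and $[C,C]=\Sp_n(E)$. If $\iota\ne1$, then $H=\SL(U)$ and $[C,C]=\SU_n(q_0)\subset\SL_n(E)$, where $\#E=q_0^2$. In both cases $E\subseteq F$ gives $\#S\ge\#[C,C]$. So $S=[C,C]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:bal}, $n$ is even. If $\dim W\ge2$, Lemma~\ref{lem:simple} gives (ii). If $\dim W=1$, Lemma~\ref{lem:types} and Proposition~\ref{prop:big} give (i) or (iii).
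\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}
We keep the notation of Section~\ref{sec:main}, and first describe the quadratic elements in cases (ii) and (iii). Let $J$ be a unipotent Jordan block of size $2$. As $\ell$ is odd, $J\otimes J$ is not quadratic.

\begin{lem}\label{lem:tensor}
Suppose that $E=\F_\ell$, and write $U=U_1\otimes W$ as in Lemma~\ref{lem:simple}. Every quadratic $u\in G$ has the form $u_1\otimes1$ or $1\otimes w$. If $\dim U_1=2$ and $u=1\otimes w\ne1$, then $\dim W\ge4$ and the rank of $u$ is divisible by $4$.
\end{lem}
\begin{proof}
After rescaling the factors, $u=u_1\otimes w$ with $u_1$ and $w$ unipotent. If both were non-trivial, $u$ would act as $J\otimes J$ on some subspace. This proves the first claim.

If $\dim U_1=2$, then $H=\SL(U_1)$. The Weil pairing is $H$-invariant, so it is the tensor product of an alternating form on $U_1$ and a non-degenerate symmetric form on $W$. The map $w$ preserves the latter. Since $w^{-1}=1-(w-1)$, the map $w-1$ is skew-adjoint with square zero. It therefore has even rank and totally isotropic image. Both remaining claims follow.
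\end{proof}

\begin{lem}\label{lem:even}
In case (iii) of Theorem~\ref{thm:main}, we have $4\mid n$, and every quadratic element of $G$ has even rank on $U$.
\end{lem}
\begin{proof}
The number $\binom{2m}{m}$ is divisible by $4$ when $m$ is not a power of $2$, and in the spin case $16\mid n$. A quadratic element $u\ne1$ of $G\subset k^\times H$ is the image of a unipotent element $g$ of $\SL_{2m}$ or $\Spin_N$. Acting quadratically on $U$ is a closed condition. The closure order on unipotent classes is given by dominance of Jordan types \cite{He}.

In $\SL_{2m}$, an element of type $(2^2,1^{2m-4})$ has a summand $J\otimes J$ on $U$. So $g$ is a transvection, and $u$ has rank $\binom{2m-2}{m-1}$, which is even.

In the spin case, let $D$ be the sum of the two half-spin modules of $\Spin_4=\SL_2\times\SL_2$. Elements of types $(2,2)$ and $(3,1)$ act on $D$ as $J\oplus1\oplus1$ and $J\oplus J$ respectively. The restriction of $U$ to $\Spin_4\times\Spin_4$ is a sum of copies of $D\otimes D$. Hence type $(2^4,1^{N-8})$ does not act quadratically. The only non-trivial orthogonal types that do not dominate it are $(2^2,1^{N-4})$ and $(3,1^{N-3})$. These have ranks $n/4$ and $n/2$ on $U$, which are even.
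\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) The module $\Sym^2V$ is a twist of $\mathfrak{sp}(V)$, which is irreducible under $\Sp(V)$. Conversely, suppose it is irreducible under $G$. Then so is $V$. The centralizer of $E$ in $\mathfrak{sp}(V)$ is a symplectic or unitary Lie algebra. It is a non-zero $G$-submodule, so it is everything, and $E=\F_\ell$. The group $\Aut(k)$ fixes the elements of $G$ and permutes the groups $\mu_i(k^\times)$, so $H$ is defined over $\F_\ell$. Thus $\Lie H$ descends to a non-zero $G$-submodule of $\mathfrak{sp}(V)$. Hence $H=\Sp(U)$, and Proposition~\ref{prop:big} gives surjectivity.

(b) Suppose that $V$ is irreducible, and let $u\in G$ be quadratic of rank $r$. The degree $[E:\F_\ell]$ divides both $r$ and $d=[E:\F_\ell]\cdot n/2$. So $E=\F_\ell$. Lemma~\ref{lem:even} excludes case (iii).

Suppose that $\dim W\ge2$, and note that $d=\frac12\dim U_1\cdot\dim W$. If $u=u_1\otimes1$, then $\dim W$ divides $r$ and $d$, a contradiction. If $u=1\otimes w$, then $\frac12\dim U_1$ divides $r$ and $d$, so $\dim U_1=2$. Lemma~\ref{lem:tensor} then gives $4\mid r$, again a contradiction. So case (i) holds, and $\rb$ is surjective.

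(c) Suppose that $V$ is irreducible. As $n\le6$, case (iii) is impossible. If $\dim W\ge2$, then $n\ge4$, so $E=\F_\ell$, $\dim U_1=2$ and $\dim W\le3$. By Lemmas~\ref{lem:gen}, \ref{lem:simple} and \ref{lem:tensor}, $G$ then has trivial image in $\PGL(W)$, contradicting irreducibility. So case (i) holds.

As $n$ is even, either $E=\F_\ell$, or $n=2$ and $E=\F_{\ell^d}$. In the first case $\rb$ is surjective. In the second, $G$ preserves the determinant form on $U$ up to scalars, so $\iota=1$ by Lemma~\ref{lem:twist}. Then $G$ contains $\SL_2(E)$ and has determinant $\chi$.
\end{proof}

\section{Proof of Proposition~\ref{prop:ex}}

\subsection*{The prime $3$}
An \emph{odd theta characteristic} on a principally polarized abelian surface $A$ is a quadratic form of Arf invariant $1$ on $A[2]$ whose associated bilinear form is the Weil pairing. There are six, and for a Jacobian they correspond to the Weierstrass points. We use the following result, from \cite[Proposition 10.2.3 and its proof]{BCGP}; see also \cite{CCR}. The idea of combining it with weak approximation is also from \cite{BCGP}.

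\begin{thm}[Boxer, Calegari, Gee and Pilloni]\label{thm:BCGP}
Let $V$ be a $4$-dimensional symplectic $\F_3$-representation of $G_\Q$ with multiplier $\chi$. Let $P$ be the fine moduli space of principally polarized abelian surfaces $A$ with a symplectic isomorphism $A[3]\cong V$ and an odd theta characteristic. Then $P$ is a smooth variety, rational over $\Q$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:ex}(i)]
Let $\delta=\sqrt{-3}$ and $K=\Q(\delta)$. Consider the elliptic curve
\[
\EE\colon y^2+xy=x^3+3\delta
\]
over $K$. It has $c_4=1$ and discriminant $\Delta=\delta^3b$, where $b=1+1296\,\delta$. So $\EE$ is semistable. Let $V$ be the $3$-torsion of the principally polarized surface $\Res_{K/\Q}\EE$. That surface is not semistable at $3$. We shall find one that is semistable everywhere and has the same $3$-torsion.

We have $b+\bar b=2$ and $b\bar b=5038849$. So $b$ and $\bar b$ are coprime, and every prime dividing $b\bar b$ splits in $K$. Since $171^3<b\bar b<172^3$, some prime $\mathfrak p$ divides $b$ to an exponent prime to $3$. By Tate's uniformization, inertia at $\mathfrak p$ acts through a transvection on $\EE[3]$. It acts trivially on the $3$-torsion of the conjugate curve $\overline{\EE}$. So the image of $G_\Q$ on $V$ contains a transvection.

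Modulo $2$, the curve $\EE$ becomes $y^2+xy=x^3+1$, which has $8$ points over $\F_4$. Its Frobenius polynomial $X^2+3X+4$ is irreducible modulo $3$. Thus $V|_{G_K}=\EE[3]\oplus\overline{\EE}[3]$ is a sum of two non-isomorphic irreducible modules, which $G_\Q$ interchanges. Hence the representation $V$ is irreducible and not surjective.

Let $\Sigma$ be the set of primes dividing $3b\bar b$. Then $V$ is unramified outside $\Sigma$, and $5\notin\Sigma$. We claim that for $p\in\Sigma$ the symplectic $G_{\Q_p}$-module $V$ is the $3$-torsion of a product $\EE_1\times\EE_2$ of semistable elliptic curves over $\Q_p$, with $\EE_1$ multiplicative. For $p\ne3$ this is clear, as $p$ splits in $K$.

Over $\Q_3(\delta)$ the curve $\EE$ has split multiplicative reduction. Since $b\equiv1\pmod{81}$, the discriminant is a cube in this field, and hence so is the Tate parameter. Thus $G_{\Q_3(\delta)}$ acts trivially on $V$, and $G_{\Q_3}$ acts through an involution of multiplier $-1$. The eigenspaces of such an involution are complementary Lagrangians, so all such involutions are conjugate under $\Sp_4(\F_3)$. We may therefore take both $\EE_i$ to be the Tate curve over $\Q_3$ with parameter $27$. This proves the claim.

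The multiplicative curve $\EE_1$ has a $\Q_p$-rational point of order $2$. Take the quadratic form on $\EE_1[2]$ that is non-zero only at this point, and the form on $\EE_2[2]$ that is non-zero at all three points of order $2$. Their sum is a rational odd theta characteristic. So $P(\Q_p)$ contains a point with semistable reduction for each $p\in\Sigma$.

We now recall the criteria of Raynaud and of Silverberg and Zarhin (\cite[Expos\'e IX, 4.7]{SGA7}, \cite{SZ}). For a prime $l\ne p$, the eigenvalues of inertia at $p$ on the $l$-adic Tate module are roots of unity, and the reduction is semistable exactly when they are all $1$. A root of unity $\xi\in\overline{\Q}_l$ equals $1$ if $l=3$ and $3\mid\xi-1$, or if $l=5$ and $5\mid(\xi-1)^2$. So $A$ is semistable at $p\ne3$ if $A[3]$ is unramified there. Likewise, $A$ is semistable at $p\ne5$ if and only if inertia acts on $A[5]$ by quadratic elements.

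By Krasner's lemma the Galois module $A[5]$ is locally constant on $P(\Q_p)$. So for $p\in\Sigma$ the semistable points form a non-empty open subset of $P(\Q_p)$. By Theorem~\ref{thm:BCGP}, the variety $P$ satisfies weak approximation. We obtain $A/\Q$ with $A[3]\cong V$ that is semistable at every $p\in\Sigma$. It is semistable at the other primes because $V$ is unramified there. By Theorem~\ref{thm:trans}, its mod $3$ image is conjugate to $\Gamma_2$.
\end{proof}

\subsection*{The prime $2$}
The Galois group below is computed by Osada's argument for trinomials \cite{Os}.

\begin{proof}[Proof of Proposition~\ref{prop:ex}(ii)]
Let $m=2d+1$. The curve $y^2+y=x^m-x$ has genus $d$ and good reduction at $2$. Away from $2$ it has the model $y^2=F(x)$, where $F=4x^m-4x+1$.

Let $p$ be odd and let $x$ be a multiple root of $F$ modulo $p$. Then $mx^{m-1}=1$ and $4(m-1)x=m$. So $p\nmid m(m-1)$, the root $x$ is unique, and $F''(x)\ne0$. Hence the reduction has at worst one node, and the Jacobian is semistable. Moreover, inertia at $p$ acts on the roots of $F$ trivially or through a transposition.

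The $2$-adic Newton polygon of $F$ is a single segment of slope $2/m$. So $F$ is irreducible, and its splitting field is tamely ramified at $2$. Let $L$ be the subfield fixed by all inertia groups at odd primes, and let $h=[L:\Q]$. The discriminant of $L$ has absolute value at most $2^{h-1}$. If $h>1$, this contradicts Minkowski's lower bound $\frac{\pi}{3}(\frac{3\pi}{4})^{h-1}$. Thus the Galois group of $F$ is transitive and generated by transpositions, so it is $S_m$.

The $2$-torsion of the Jacobian is the module of vectors of even weight in $\F_2^m$. As $m$ is odd, this is an irreducible $S_m$-module. A transposition acts on it as a transvection. Finally, the image $S_{2d+1}$ is a proper subgroup of $\Sp_{2d}(\F_2)$, since the latter contains $S_{2d+2}$ for $d\ge2$.
\end{proof}

\end{document}
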